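\documentclass[12pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsthm,amsmath,geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}[section]
\numberwithin{equation}{section}

\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rad}{rad}
\newcommand{\N}{\mathbb N}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Aa}{\mathcal A}
\newcommand{\Dd}{\mathcal D}
\newcommand{\Ee}{\mathcal E}
\newcommand{\Sg}{\mathfrak S}
\newcommand{\mm}{\mathfrak m}
\newcommand{\bP}{\mathbf P}
\newcommand{\bE}{\mathbf E}
\newcommand{\tP}{\widetilde{\mathbf P}}
\newcommand{\tE}{\widetilde{\mathbf E}}
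\newcommand{\tg}{\widetilde g}

\begin{document}
\title{Shifted primes in the image of Carmichael's function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Ford, Luca and Pomerance states that Carmichael's function $\lambda$ takes $x/(\log x)^{\eta_0+o(1)}$ values up to $x$, where $\eta_0=0.08607\ldots$. Fan conjectured that $\pi(x)/(\log x)^{\eta_0+o(1)}$ of these values have the form $up+v$ with $p$ prime, whenever $u\equiv v\pmod 2$ and $v\ne-u$. We prove this conjecture, apart from the degenerate case $v=0$ in which it fails, and sharpen it to the asymptotic formula
\[\left(\Phi_{u,v}\left(\frac{\log\log x}{\log 2}\right)+o(1)\right)\frac{\pi(x)}{(\log x)^{\eta_0}\sqrt{\log\log x}},\]
where $\Phi_{u,v}$ is an explicit positive continuous function of period $1$. We also obtain an asymptotic formula for the number of shifted primes with a shifted-prime divisor exceeding $x^{\alpha}$, and we show that Fan's upper bound for this problem is sharp. These results come from a Poisson law for the shifted-prime divisors of a shifted prime, whose proof uses a recent bilinear estimate of Hughes.
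\end{abstract}

\maketitle

\section{Introduction}\label{S:Intro}
Carmichael's function $\lambda(n)$ is the exponent of the group $(\Z/n\Z)^{\times}$. Since $\lambda(q_1\cdots q_k)=\lcm[q_1-1,\dots,q_k-1]$ for distinct primes $q_i$, the image of $\lambda$ is governed by the distribution of shifted-prime divisors. Erd\H{o}s and Wagstaff \cite{EW80} proved that few integers have a large divisor of the form $q-1$, and Erd\H{o}s, Pomerance and Schmutz \cite{EPS91} inferred that $\lambda(\N)$ has density zero. The upper bound of Luca and Pomerance \cite{LP14} and the lower bound of Ford, Luca and Pomerance \cite{FLP14} together give
\[\#(\lambda(\N)\cap[1,x])=\frac{x}{(\log x)^{\eta_0+o(1)}},\qquad\eta_0:=1-\frac{1+\log\log2}{\log2}.\]
The heuristic behind these works is as follows. An integer $n\le x$ with $\omega(n)$ distinct prime factors has about $2^{\omega(n)}$ divisors $d$, and $d+1$ is prime with probability about $1/\log x$. So a typical value of $\lambda$ should need about $\log\log x/\log2$ prime factors. The same threshold appears in the work of McNew, Pollack and Pomerance \cite{MPP17} and of Ford \cite{Ford17}, who determined the order of magnitude in the problem of Erd\H{o}s and Wagstaff.

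Much less has been known when $n$ is itself a shifted prime. Let $\PP$ be the set of primes, whose elements will be denoted by $p,q,r$, and put
\[P_{a,u,v}(x,y):=\#\{p\le x\colon(q-a)\mid(up+v)\text{ for some }q>y+a\}.\]
Improving a result of Luca, Pizarro-Madariaga and Pomerance \cite{LPP15}, Fan \cite[Theorem 1.7]{Fan25} used his Hardy--Ramanujan inequality for sifted sets to show that
\begin{equation}\label{eq:FanP}
P_{a,u,v}(x,y)\ll_{a,u,v}\frac{\pi(x)}{(\log y)^{\eta_0}\sqrt{\log\log y}}\qquad(x,y\ge3)
\end{equation}
for $a\ne0$, $u\in\N$ and $v\ne-au$. From this he derived \cite[Corollary 1.8]{Fan25} that
\[\#((u\PP+v)\cap\lambda(\N)\cap[1,x])\ll_{u,v}\frac{\pi(x)}{(\log x)^{\eta_0}\sqrt{\log\log x}}\left(\frac{\log\log x}{\log\log\log x}\right)^{\eta_0}\]
for $v\ne-u$, and he conjectured that the left-hand side is $\pi(x)/(\log x)^{\eta_0+o(1)}$ if moreover $u\equiv v\pmod2$. The difficulty in the lower bound is that every large prime factor of $up+v$ must lie in a divisor $d$ with $d+1$ prime. Several primes therefore have to be detected simultaneously.

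Our purpose is to settle this conjecture and to replace both upper bounds by asymptotic formulas. We rely on a recent estimate of Hughes \cite{Hug26}, which develops the method of OpenAI \cite{OAI26} and of L\"u, Wang and Wu. For $w\ge2$, let
\[\Lambda_w(m):=\prod_{r\le w}\frac{r}{r-1}1_{r\nmid m}.\]
The \emph{bands with start $s$} are the sets of primes in the intervals $(\exp(16^{i}s),\exp(2\cdot16^{i}s)]$, $i\ge0$. For a finite set $T$ of bands, let $\Aa_T$ be the set of products of one prime from each band in $T$. The following is the second estimate in \cite[Eq.\,(2.2)]{Hug26}, with the parameters $c=2$, $\vartheta=1/4$ and $\kappa=1/8$.

\begin{thmx}\label{thmx:Hughes}
For every $A>0$ there exist $R_0\in\N$ and $B_0,C_0>0$ with the following property. Fix $u\in\N$ and $v\in\Z\setminus\{0\}$. Let $X$ be large, and suppose that
\[C_0\log\log X\le s\le(\log X)^{1/8},\qquad(\log X)^{B_0}\le w\le\exp((\log X)^{7/8}).\]
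Let $T$ consist of $R_0$ bands with start $s$ whose upper endpoints are at most $\exp((\log X)^{1/4})$. Then
\[\sum_{X<m\le2X}(\Lambda(m)-\Lambda_w(m))\sum_{\substack{bh=um+v\\b\in\Aa_T}}\xi(b)\gamma(h)\ll_{A,u,v}\frac{X}{(\log X)^A},\]
uniformly in $s,w,T$, in completely multiplicative $\xi$ with $|\xi|\le1$, and in arbitrary $\gamma$ with $|\gamma|\le1$.
\end{thmx}

All of our results depend on Theorem \ref{thmx:Hughes}, and \cite{Hug26} is at present a preprint. Its author reports a formal verification, relative to standard published theorems, of \cite[Theorem 12]{Hug26}, which contains the case $u=1$, $s=(\log X)^{1/8}$. Our main result is the following.

\begin{thm}\label{thm:main}
Let $u\in\N$ and $v\in\Z\setminus\{0,-u\}$ with $u\equiv v\pmod2$. There is a positive continuous function $\Phi_{u,v}$ of period $1$ such that, as $x\to\infty$,
\[\#((u\PP+v)\cap\lambda(\N)\cap[1,x])=\left(\Phi_{u,v}\left(\frac{\log\log x}{\log2}\right)+o(1)\right)\frac{\pi(x)}{(\log x)^{\eta_0}\sqrt{\log\log x}}.\]
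\end{thm}

None of the hypotheses can be dropped. The only odd value of $\lambda$ is $1$, and for $v=-u$ the count has order $\pi(x)$ by \cite[Corollary 1.8]{Fan25}. The case $v=0$, which the conjecture formally allows, is degenerate too. If $up\in\lambda(\N)$ with $p$ large, then $dp+1$ is prime for some $d\mid u$, so the count is $O(x/(\log x)^2)$ by Brun's sieve.

To describe $\Phi_{u,v}$ we introduce a random model. Put $z:=1/\log2$, and let $\rho_r(j)$ be the relative density of the primes $p$ with $r^j\parallel up+v$. Let $(\nu_r)_{r\in\PP}$ be independent random variables with values in $\Z_{\ge0}$, the probability of $\nu_r=j$ being proportional to $z^{\min\{j,1\}}\rho_r(j)$. For $a\ne0$ and $j\ge1$, set
\[\beta_r(0):=\begin{cases}1-(r-1)^{-2},&r\nmid a,\\r/(r-1),&r\mid a,\end{cases}\qquad\beta_r(j):=\frac12\left(\beta_r(0)+1_{r\nmid a}\frac{jr}{r-1}\right),\]
and let $B_a:=\prod_r\beta_r(\nu_r)$. Since $|\log\beta_r(\nu_r)|$ has mean $O(r^{-2})$ for $r>2$, this product converges almost surely, and it is almost surely positive when $a(u+v)$ is even.

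Independently of the $\nu_r$, let $\theta_1>\theta_2>\cdots$ have the Poisson--Dirichlet distribution with parameter $z$, so that $\theta_i>0$ and $\sum_i\theta_i=1$. On the nonzero sequences $\epsilon\in\{0,1\}^{\N}$ define
\[\theta(\epsilon):=\sum_i\epsilon_i\theta_i,\qquad\mm(d\epsilon):=\frac{d\epsilon}{\theta(\epsilon)},\]
where $d\epsilon$ is the fair coin-tossing measure. Conditionally on $B_a$ and $(\theta_i)$, let $\Pi_t$ be a Poisson process with intensity $2^tB_a\mm$. The $\theta_i$ represent the logarithmic sizes of the prime factors of $up+v$, and the points of $\Pi_t$ represent its divisors of the form $q-a$. We say that $\Pi_t$ \emph{covers} $i$ if it has a point with $\epsilon_i=1$, and we put
\begin{align*}
G(t)&:=\text{Prob}(\Pi_t\text{ covers every }i\in\N)\qquad(\text{with }a=1),\\
G_{\alpha}(t)&:=\text{Prob}(\Pi_t\text{ has a point with }\theta(\epsilon)>\alpha).
\end{align*}
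Finally, for $F\colon\R\to[0,1]$ we write
\[\Phi[F](s):=C_{u,v}\sum_{k\in\Z}z^{s-k}F(k-s),\]
where
\[C_{u,v}:=\frac{1}{u\Gamma(z)\sqrt{2\pi z}}\prod_r\left(1-\frac1r\right)^{z-1}\big(z-(z-1)\rho_r(0)\big).\]

The next theorem identifies $\Phi_{u,v}$. It also shows that the heuristic threshold is correct to within a bounded number of prime factors.

\begin{thm}\label{thm:threshold}
Let $u,v$ be as in Theorem \ref{thm:main}. If $x\to\infty$ and $k-z\log\log x\to t\in\R$, then the proportion of values of $\lambda$ among the $n\in(u\PP+v)\cap(x,2x]$ with $\omega(n)=k$ tends to $G(t)$. The function $G$ is continuous and nondecreasing, with $G(-\infty)=0$ and $G(+\infty)=1$, and $\Phi_{u,v}=\Phi[G]$.
\end{thm}

The same model describes the shifted primes which have a large shifted-prime divisor.

\begin{thm}\label{thm:divisor}
Let $a\in\Z\setminus\{0\}$, $u\in\N$ and $v\in\Z\setminus\{0,-au\}$, with $a(u+v)$ even. For fixed $\alpha\in(0,1)$, the function $\Phi[G_\alpha]$ is positive and continuous, and
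\[P_{a,u,v}(x,x^{\alpha})=\left(u\,\Phi[G_{\alpha}]\left(\frac{\log\log x}{\log2}\right)+o(1)\right)\frac{\pi(x)}{(\log x)^{\eta_0}\sqrt{\log\log x}}.\]
\end{thm}

\begin{cor}\label{cor:sharp}
Let $a,u,v,\alpha$ be as in Theorem \ref{thm:divisor}. For large $x$ and all $3\le y\le x^{\alpha}$, we have
\[P_{a,u,v}(x,y)\asymp_{a,u,v,\alpha}\frac{\pi(x)}{(\log y)^{\eta_0}\sqrt{\log\log y}}.\]
\end{cor}

The proofs rest on the following observation. If $d_1,\dots,d_J$ are typical divisors of $n$, then many small prime factors of $n$ divide none of the $d_i$, and for each $i$ many divide $d_i$ alone. Varying the former changes $n$ but no $d_i$, so Theorem \ref{thmx:Hughes} removes the condition $n\in u\PP+v$, while all the other primality conditions are absorbed into $\gamma$. After this, the conditions $d_i+a\in\PP$ can be removed one at a time.

We prove this transference principle in Section \ref{S:transfer}, and we study the resulting weighted integers in Section \ref{S:anatomy}. Section \ref{S:Poisson} contains the Poisson law and the proofs of Theorem \ref{thm:divisor} and Corollary \ref{cor:sharp}. Membership in $\lambda(\N)$ involves all of the roughly $z\log\log x$ prime factors of $n$ at once. We handle this by a random walk argument in Section \ref{S:lambda}.

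\section{Primes among the divisors of a shifted prime: A transference principle}\label{S:transfer}
From now on we fix $a\ne0$, $u\in\N$ and $v\notin\{0,-au\}$, and implied constants may depend on them. For large $x$, put
\[L:=\log x,\quad\ell:=\log L,\quad K:=z\ell,\quad H:=\frac{x}{L^{1+\eta_0}\sqrt{\ell}},\quad Y:=\exp\big(Le^{-\sqrt\ell}\big),\quad w:=\exp(\ell^2).\]
Thus $\log Y=L^{1-o(1)}$. Since $\eta_0=z\log z-z+1$, we have
\begin{equation}\label{eq:K}
2^K=L,\qquad z^{-K}L^z=L^{1-\eta_0}.
\end{equation}
We write $P^+(n)=P_1(n)>P_2(n)>\cdots$ for the distinct prime factors of $n$, and $\tau(n)$ for its number of divisors. For fixed $\delta>0$, all but $O(xL^{-10})$ integers $n\in(x,2x]$ have the property that
\begin{equation}\label{eq:regular}
\begin{gathered}
\text{the $Y$-smooth part of $n$ is at most }x^{\delta},\text{ and}\\
\text{no }r>Y\text{ satisfies }r^2\mid n\text{ or }r(r-1)\mid n.
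\end{gathered}
\end{equation}
The first part follows from \cite[Theorem 07]{HT88}, and the second is trivial. The exceptions will be negligible in all our counts of integers $n$.

A \emph{band} will mean a band with start $L^{1/10}$ whose upper endpoint is at most $\exp(L^{1/5})$. There are $\asymp\ell$ bands. Their primes lie between $w$ and $Y$, and each band has reciprocal sum $\log2+o(1)$. These bands and this $w$ are admissible in Theorem \ref{thmx:Hughes} for every $X\in[\sqrt Y,x^2]$.

Let $\sigma_r(j)$ be $r/(r-1)$ times the probability that $r^jb\in u\Z_r^{\times}+v$, where $b$ is Haar-distributed in the $r$-adic unit group $\Z_r^\times$. Computing in two ways the measure of the elements of $u\Z_r^\times+v$ with valuation $j$, we find that
\begin{equation}\label{eq:sigma}
(1-1/r)\,r^{-j}\sigma_r(j)=|u|_r\,\rho_r(j).
\end{equation}
For $r\nmid uv$ we have $\sigma_r(0)=1-(r-1)^{-2}$, and $\sigma_r(j)=r/(r-1)$ for $j\ge1$. Define
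\[\Sg_0(n):=\prod_{r\le w}\sigma_r(\ord_rn),\qquad g_0(n):=1_{u\PP+v}(n),\qquad\tg_0(n):=\frac{\Sg_0(n)}{\log((n-v)/u)}.\]
We denote by $\Sg_1,g_1,\tg_1$ the same functions formed with $(1,-a)$ in place of $(u,v)$. In particular, $g_1(d)=1_{\PP}(d+a)$. Note that $\Sg_i(n)\ll n/\varphi(n)$, and that $0\le\tg_i(n)\le L^{-1+o(1)}$ for $n\gg\sqrt Y$.

We begin by putting Theorem \ref{thmx:Hughes} into a convenient form.

\begin{lem}\label{lem:cofactor}
For every $A>0$ there is an $R_0\in\N$ with the following property. For a set $T$ of $R_0$ bands and $X\in[\sqrt Y,x^2]$, let
\[E_{T,X}(h):=\sup_I\Bigg|\sum_{\substack{b\in\Aa_T\\bh\in uI+v}}\big(g_0(bh)-\tg_0(bh)\big)\Bigg|,\]
where $I$ runs over the real subintervals of $(X,2X]$. Then $\sum_hE_{T,X}(h)\ll_AXL^{-A}$. The same holds, with the same $R_0$, for the pair $(1,-a)$.
\end{lem}
\begin{proof}
Put $\Delta(n):=\Lambda(m)-\Lambda_w(m)$ if $m=(n-v)/u$ is an integer in $(X,2X]$, and $\Delta(n):=0$ otherwise. Apply Theorem \ref{thmx:Hughes} with exponent $A+2$, with $\xi(b)=b^{it}$, and with $\gamma$ chosen to produce absolute values. This gives
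\[\sum_h\Big|\sum_{b\in\Aa_T}\Delta(bh)(bh)^{it}\Big|\ll XL^{-A-1}\]
uniformly in $t\in\R$. For positive integers $n\ll X$ and half-integers $N\asymp X$, we have \cite[Chapter 28]{Dav00}
\[1_{n<N}=\frac1\pi\int_{-X^3}^{X^3}n^{it}\,\frac{\sin(t\log N)}{t}\,dt+O(X^{-2}).\]
The kernel is $O(\min\{L,1/|t|\})$ independently of $N$, so
\begin{equation}\label{eq:supI}
\sum_h\sup_I\Big|\sum_{b\in\Aa_T,\ bh\in uI+v}\Delta(bh)\Big|\ll XL^{-A}.
\end{equation}

We next evaluate the contribution of $\Lambda_w$. Write $b=b'q$ with $q$ in the first band of $T$, and fix $h,b'$ and $I$. Then $q$ runs over the primes in an interval which, if nonempty, has right endpoint $Q$ with $\exp(L^{1/10})\le Q\ll X/(hb')$. The weight attached to $q$ is
\[\prod_{r\le w}\frac{r}{r-1}1_{hb'q\in u\Z_r^\times+v}.\]
The conditions at $r\mid2uv$ restrict $q$ modulo a fixed integer. For $r\nmid2uv$, the condition is empty if $r\mid h$, and it excludes one reduced class modulo $r$ otherwise.

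Expand the latter conditions by Bonferroni's inequalities, truncated at $\lfloor\ell\rfloor$ and at $\lfloor\ell\rfloor+1$ prime factors. Since $\sum_{r\le w}1/(r-1)=2\log\ell+O(1)$, the truncation error in the main term is smaller than any fixed power of $1/L$. The moduli are at most $\exp(2\ell^3)\le Q^{1/3}$, and each occurs with $O(1)$ residue classes. By the Bombieri--Vinogradov theorem, the sum over $q$ is therefore $\Sg_0(h)$ times the number of $q$, up to an error $O(QL^{-A-1})$.

These errors sum to $O(XL^{-A})$ over $b'$ and $h$, and $\Sg_0(h)=\Sg_0(bh)$. The lemma now follows from \eqref{eq:supI} by partial summation, since proper prime powers $m$ contribute $O(X^{2/3})$ in total.
\end{proof}

For $J\ge0$, a \emph{configuration} is a tuple $(n,d_1,\dots,d_J)$ in which $d_1,\dots,d_J$ are distinct divisors of $n$, and every entry has a prime factor exceeding $Y$. We put $d_0:=n$.

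Suppose that a band contains exactly one prime factor $r$ of $n$, counted with multiplicity. A \emph{swap} replaces $r$ by another prime of that band in every entry divisible by $r$. Tuples related by a sequence of swaps are called \emph{equivalent}, and a function which is constant on equivalence classes is called \emph{invariant}. Swaps preserve $\omega(n)$, $P^+(d_i)$, $\Sg_0(n)$, $\Sg_1(d_i)$, and the position of each prime factor in the ordering $P_1(n)>P_2(n)>\cdots$. On an equivalence class, each $\log d_i$ varies by $O(L^{1/5})$.

\begin{prop}\label{prop:transfer}
Fix $J\ge0$. There is a constant $c=c(J)>0$ for which the following holds. Let $F$ be an invariant function on configurations with
\[|F(n,d_1,\dots,d_J)|\le\min\big\{1,(z/2^J)^{\omega(n)-K}\big\}.\]
For any choice of $f_0\in\{g_0,\tg_0\}$ and $f_1,\dots,f_J\in\{g_1,\tg_1\}$, we have
\[\sum_{\substack{(n,d_1,\dots,d_J)\\x<n\le2x}}F(n,d_1,\dots,d_J)\left(f_0(n)\prod_{i=1}^Jf_i(d_i)-\tg_0(n)\prod_{i=1}^J\tg_1(d_i)\right)\ll_JHL^{-c}.\]
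\end{prop}
\begin{proof}
Let $A$ be large in terms of $J$, and take $R_0$ from Lemma \ref{lem:cofactor}. Suppose that a band contains exactly one prime factor $r$ of $n$, counted with multiplicity. We call the band \emph{private to $0$} if $r$ divides none of $d_1,\dots,d_J$. We call it \emph{private to $i\ge1$} if $d_i$ is the only one of $d_1,\dots,d_J$ divisible by $r$. A configuration is \emph{good} if every $i\in\{0,\dots,J\}$ has at least $R_0$ private bands, and \emph{bad} otherwise. Goodness is an invariant property.

We first show that, for every choice of the $f_i$, the sum of $|F|\prod_{i=0}^Jf_i(d_i)$ over bad configurations is $O(HL^{-c})$. By Cauchy--Schwarz, the $n$ with $r^2\mid n$ for some $r>Y$ contribute $O(xY^{-1/2}L^{O(1)})$, so we discard them. Let $t_1,\dots,t_s$ be the distinct primes among $P^+(d_0),\dots,P^+(d_J)$, and write
\[n=mt_1\cdots t_s,\qquad d_i=m_i\prod_{j\in S_i}t_j\quad(1\le i\le J),\]
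where $m_i\mid m$ and $S_i\ne\emptyset$. There are $O(1)$ choices of $s$ and the $S_i$. Fix these, fix $m,m_1,\dots,m_J$, and place $(t_1,\dots,t_s)$ in a dyadic box. There are $O(L^{s-1})$ relevant boxes, each with volume $O(x/m)$ and sides $\gg Y$.

Consider the list of polynomials in $t_1,\dots,t_s$ which consists of
\begin{itemize}
\item the variables $t_j$;
\item the polynomial $mt_1\cdots t_s-v$, if $f_0=g_0$;
\item the polynomial $m_i\prod_{j\in S_i}t_j+a$, for each $i\ge1$ with $f_i=g_1$.
\end{itemize}
Let $D$ be its length. Since the $d_i$ with $i\ge1$ are distinct, two members can be proportional only if $f_0=g_0$ and, for some $i$, we have $f_i=g_1$, $S_i=\{1,\dots,s\}$ and $am+vm_i=0$. In that case, $n=up+v$ and $d_i+a=q$ would give $vq=-aup$. As $p$ is large, this forces $q=p$ and $v=-au$, which we have excluded. Such terms therefore vanish.

Otherwise, let $\Delta\le x^{O(1)}$ be the absolute value of the product of $2auvm$ and the nonzero numbers among $m_i-m_j$ and $am+vm_i$. Modulo a prime $r\nmid\Delta$, each polynomial in the list has $r^{s-1}+O(r^{s-2})$ zeros, and any two have at most $r^{s-2}$ common zeros. Sifting the box by the primes $r\le Y^{1/3}$ with $r\nmid\Delta$, we see that it contains
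\[\ll\frac xm\left(\frac{\Delta}{\varphi(\Delta)\log Y}\right)^{D}\le\frac xmL^{-D+o(1)}\]
contributing points. Each of the $s+J+1-D$ remaining weights $f_i$ is at most $L^{-1+o(1)}$. Summing over the boxes, we obtain the bound
\begin{equation}\label{eq:bad}
xL^{-J-2+o(1)}\left(\frac{2^J}{z}\right)^{K}\sideset{}{'}\sum_{\substack{P^+(m)\le2x\\m_1,\dots,m_J\mid m}}\frac{(z/2^J)^{\omega(m)}}{m},
\end{equation}
where the dash indicates that some index has fewer than $R_0$ private bands. This condition depends only on $m$ and the $m_i$.

Without the dash, the sum equals $\prod_{r\le2x}(1+z/r+O(r^{-2}))\ll L^z$. After normalization, its terms define a probability measure under which distinct primes are independent. For a given $i$, the bands are then private to $i$ independently of one another, each with probability
\[2^{-J}(z\log2)e^{-z\log2}+o(1)=2^{-J}e^{-1}+o(1).\]
There are $\asymp\ell$ bands, so the dashed sum is $O(L^{z-2c})$ for some $c=c(J)\in(0,1)$. By \eqref{eq:K}, the quantity \eqref{eq:bad} is $O(HL^{-c})$, as claimed.

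On the good configurations we replace the weights one at a time, beginning with $f_0$. Suppose that $f_i$ is an indicator function, and that either $i=0$ or $f_0=\tg_0$. In the spirit of \cite[Lemma 14]{Hug26}, let $T$ be the set of the first $R_0$ bands private to $i$. Let $b\in\Aa_T$ be the product of the prime factors of $n$ in these bands, and write
\[d_i=bh,\qquad n=bhh',\]
where $h'=1$ if $i=0$. Every $d_j$ with $j\ne0,i$ divides $hh'$.

Fix $T,h,h'$ and these $d_j$. As $b$ runs over $\Aa_T$, we obtain equivalent good configurations, all with the same set $T$. Hence $F$ and the $f_j(d_j)$ with $j\ne0,i$ are constant. The condition $x<n\le2x$ confines $b$ to an interval. If $i\ne0$, then $\tg_0(n)$ is a monotone function of $b$ with values in $[0,1]$. By partial summation, replacing $f_i$ by its model changes the sum by
\[\ll\sum_T\sum_X\sum_{h'\ll x/X}\tau(h')^J\sum_h\tau(h)^JE_{T,X}(h).\]
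Here $X$ runs over $O(L)$ powers of $2$ with $Y\ll X\ll x$, and $E_{T,X}$ is formed with $(u,v)$ if $i=0$ and with $(1,-a)$ otherwise.

Trivially $E_{T,X}(h)\ll X/h$, and $E_{T,X}(h)=0$ unless $h\ll X$. By Cauchy--Schwarz and Lemma \ref{lem:cofactor}, the innermost sum is $O(XL^{(4^J-A)/2})$. There are $O(\ell^{R_0})$ sets $T$, so the total change is $O(xL^{-3})$ when $A$ is large enough. After at most $J+1$ replacements, the proposition follows.
\end{proof}

\section{The anatomy of shifted primes near the threshold}\label{S:anatomy}
We shall use a weighted Hardy--Ramanujan inequality; compare \cite{Poll20} and \cite[Theorem 1.1]{Fan25}. Suppose that $f\ge0$ is multiplicative with $f(r^j)\ll j+1$. The identity $\log n=\sum_{r^j\parallel n}\log r^j$ and Chebyshev's estimate give, for all $k\ge1$,
\begin{equation}\label{eq:HR}
\sum_{\substack{x<n\le2x\\\omega(n)=k}}f(n)\ll\frac xL\sum_{\substack{m\le2x\\\omega(m)=k-1}}\frac{f(m)}{m}\le\frac{x}{L\,(k-1)!}\Bigg(\sum_{r\le2x}\frac{f(r)}r+O(1)\Bigg)^{k-1}.
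\end{equation}
Here $m$ arises from $n$ by the removal of one prime power $r^j\parallel n$. For $k=K+O(1)$, Stirling's formula yields
\begin{equation}\label{eq:Stirling}
\frac{\ell^{k-1}}{(k-1)!}\sim z^{1+K-k}\frac{L^{1-\eta_0}}{\sqrt{2\pi z\ell}}.
\end{equation}

Let $\bP_k$ and $\tP_k$ be the probability measures on $\{n\in(x,2x]\colon\omega(n)=k\}$ which are proportional to $g_0$ and $\tg_0$, respectively. We write $\tE_k$ for expectation under $\tP_k$. Put
\[B(n):=2^{-\omega(n)}\sum_{d\mid n}\Sg_1(d)=\prod_{r\le w}\beta_r(\ord_rn)\prod_{r>w,\ r\mid n}\frac{1+\ord_rn}{2}.\]
Poisson--Dirichlet limits for integers with an atypical number of prime factors were obtained by Arratia, Kochman and Miller \cite{AKM14}. We need a joint version, which we prove by the size-biased sampling argument of Donnelly and Grimmett \cite{DG93}.

\begin{lem}\label{lem:anatomy}
Suppose that $k-K\to t\in\R$. Then
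\begin{equation}\label{eq:mass}
\sum_{\substack{x<n\le2x\\\omega(n)=k}}g_0(n)\sim\sum_{\substack{x<n\le2x\\\omega(n)=k}}\tg_0(n)\sim C_{u,v}z^{-t}H.
\end{equation}
Under $\tP_k$, the pair $\big(B(n),(L^{-1}\log P_i(n))_{i\ge1}\big)$ converges in distribution to $\big(B_a,(\theta_i)_{i\ge1}\big)$.
\end{lem}
\begin{proof}
First let $n$ be uniformly distributed on the integers in $(x,2x]$ with $\omega(n)=k$. Fix $w_0$, and prescribe $\ord_rn=j_r$ for $r\le w_0$. By the Selberg--Delange method \cite[Chapters II.5 and II.6]{Ten15}, the number of integers up to $X$ with these valuations and with $k'\sim z\log\log X$ distinct prime factors is asymptotic to
\begin{equation}\label{eq:SS}
\frac{X(\log\log X)^{k'-1}}{\Gamma(z+1)(k'-1)!\log X}\prod_r\left(1+\frac z{r-1}\right)\left(1-\frac1r\right)^z\prod_{r\le w_0}\frac{z^{\min\{j_r,1\}}r^{-j_r}}{1+z/(r-1)}.
\end{equation}
Thus the valuations of $n$ converge to independent variables, whose laws are given by the last product.

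Condition on these valuations. Let $r_i=x^{\vartheta_i}$, $1\le i\le s$, be distinct primes, with $(\vartheta_i)$ in a compact subset of $\{\vartheta_i>0,\ \sum_i\vartheta_i<1\}$. By \eqref{eq:SS} with $k'=k-s$, the probability that $r_1\cdots r_s\mid n$ is
\[(1+o(1))\frac{z^s(1-\vartheta_1-\cdots-\vartheta_s)^{z-1}}{r_1\cdots r_s},\]
the integers divisible by some $r_i^2$ being negligible. Now sample the prime factors of $n$ without replacement, with probabilities proportional to their logarithms. By Mertens' theorem, the normalized logarithms of the first $s$ samples have limiting density
\[z^s(1-\vartheta_1-\cdots-\vartheta_s)^{z-1}\prod_{i=1}^{s}(1-\vartheta_1-\cdots-\vartheta_{i-1})^{-1}.\]
This is the stick-breaking density with parameter $z$, and it has total mass $1$. Decreasing rearrangement is continuous on the nonnegative sequences with sum $1$. As in \cite{DG93}, it follows that $(L^{-1}\log P_i(n))_i$ converges to $(\theta_i)_i$, independently of the valuations.

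Next, \eqref{eq:HR} shows that $r^j\parallel n$ has probability $O(r^{-j})$ for $r^j\le\sqrt x$. Hence the probability that $r^2\mid n$ for some $r>w_0$ is $O(1/w_0)+o(1)$, and so is the mean of $\sum_{r\mid n,\,r>w_0}1/r$. Therefore $\Sg_0(n)$ and $B(n)$ are approximated in probability by their partial products over $r\le w_0$. They converge, jointly with the preceding variables, to the corresponding infinite products.

By \eqref{eq:HR} with $f(n)=(n/\varphi(n))^2$, the function $\Sg_0(n)$ and its partial products have uniformly bounded second moments. We may therefore pass to the limit after weighting by $\Sg_0(n)=(1+o(1))L\,\tg_0(n)$. By \eqref{eq:sigma}, this weighting turns the limiting law of $\ord_rn$ into that of $\nu_r$, which proves the last assertion. Moreover,
\[\sum_{j\ge0}z^{\min\{j,1\}}r^{-j}\sigma_r(j)=|u|_r\left(1-\frac1r\right)^{-1}\big(z-(z-1)\rho_r(0)\big).\]
Together with \eqref{eq:SS} and \eqref{eq:Stirling}, this gives the second relation in \eqref{eq:mass}. The first follows from Proposition \ref{prop:transfer} with $J=0$.
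\end{proof}

The next lemma reduces our counting problems to the range $k=K+O(1)$.

\begin{lem}\label{lem:sum}
Fix $\delta>0$. For each large $x$, let $\Ee_x\subseteq(u\PP+v)\cap(x,2x]$. Suppose that all but $o(H)$ elements $n\in\Ee_x$ have a divisor $d$ with
\[d+a\in\PP,\qquad P^+(d)>Y,\qquad d\ge P^+(n)^{\delta}.\]
Suppose also that $\bP_k(\Ee_x)\to F(t)$ whenever $k-K\to t\in\R$, where $F$ is continuous. Then $z^{-t}F(t)\ll_\delta(3/4)^{|t|}$, the function $\Phi[F]$ is continuous, and
\[\#\Ee_x=(\Phi[F](K)+o(1))H.\]
\end{lem}
\begin{proof}
We claim that, for every fixed $t\ge0$,
\begin{equation}\label{eq:tails}
\#\{n\in\Ee_x\colon|\omega(n)-K|\ge t\}\ll_\delta\big((3/4)^t+o(1)\big)H.
\end{equation}
For the range $\omega(n)\ge K+t$, apply Proposition \ref{prop:transfer} with $J=0$, and then \eqref{eq:HR} with $f(n)=n/\varphi(n)$. Consecutive terms of the resulting sum over $k$ have ratio at most $1/z+o(1)<3/4$, so the bound follows from \eqref{eq:Stirling}.

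For the range $\omega(n)\le K-t$, apply Proposition \ref{prop:transfer} with $J=1$ to the indicator of the pairs $(n,d)$ which are equivalent to a pair with $\omega(n)\le K-t$ and $d\ge P^+(n)^\delta$. All these pairs satisfy $d\ge P^+(n)^{\delta/2}$. The count is thus
\[\ll_\delta o(H)+\frac1L\sum_{\substack{x<n\le2x,\ P^+(n)>Y\\\omega(n)\le K-t}}\left(\frac n{\varphi(n)}\right)^2\frac{\tau(n)}{\log P^+(n)}.\]
We may discard the $O(x^{3/4})$ integers whose radical satisfies $\rad(n)\le\sqrt x$. Put
\begin{equation}\label{eq:xj}
x_j:=(2x)^{e^{-j}}\qquad(j\ge0).
\end{equation}
If $x_{j+1}<P^+(n)\le x_j$, then the summand is $\ll L^{-1}e^j\exp(-e^j/3)f(n)$, where
\[f(n):=\left(\frac n{\varphi(n)}\right)^2\tau(n)\rad(n)^{1/\log x_j}1_{P^+(n)\le x_j}.\]
This $f$ is admissible in \eqref{eq:HR}, and $\sum_rf(r)/r\le2\ell+O(1)$, uniformly in $j$. Summing over $j$, we obtain
\[\ll_\delta o(H)+\frac x{L^3}\sum_{1\le k\le K-t}\frac{(2\ell+O(1))^{k-1}}{(k-1)!}\ll\big((3/4)^t+o(1)\big)H,\]
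by \eqref{eq:K}, \eqref{eq:Stirling} and the inequality $z/2<3/4$. This proves \eqref{eq:tails}.

Every real $t$ equals $k-K$ along a suitable sequence of $x$ and $k$. Comparing \eqref{eq:tails} with \eqref{eq:mass} therefore gives $z^{-t}F(t)\ll_\delta(3/4)^{|t|}$. In particular, the series $\Phi[F]$ converges locally uniformly. Finally, along any sequence of $x$ for which $K$ converges modulo $1$, the asymptotic formula follows on summing $\bP_k(\Ee_x)$ against \eqref{eq:mass} over $|k-K|<t$, using \eqref{eq:tails}, and letting $t\to\infty$. By compactness it holds as $x\to\infty$.
\end{proof}

\section{Poisson approximation: Proofs of Theorem \ref{thm:divisor} and Corollary \ref{cor:sharp}}\label{S:Poisson}
An \emph{invariant family} assigns to each $n$ a set $\Dd(n)$ of divisors $d$ with $P^+(d)>Y$, in such a way that $1_{d\in\Dd(n)}$ is an invariant function of $(n,d)$. Given such a family, put
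\[N(n):=\sum_{d\in\Dd(n)}g_1(d),\qquad\mu(n):=\sum_{d\in\Dd(n)}\tg_1(d).\]
Let $\mu^*(n)$ be the minimum of $\mu$ over the equivalence class of $n$. Then $\mu^*$ is invariant. Since $\log d>\log Y$ varies by only $O(L^{1/5})$ on a class, we have $\mu^*\le\mu\le2\mu^*$.

\begin{lem}\label{lem:Poisson}
Fix $t_0>0$. Let $|k-K|\le t_0$, and let $\bP$ be either $\bP_k$ or $\tP_k$. There is a constant $c>0$ such that, uniformly over invariant families and $M\ge1$,
\begin{equation}\label{eq:second}
\bP(N=0,\ \mu^*\ge M)\ll_{t_0}M^{-1}+L^{-c}.
\end{equation}
Moreover, $\bP(N=0)=\tE_k(e^{-\mu})+o(1)$.
\end{lem}
\begin{proof}
Write $\bE$ for expectation under $\bP$, and put $W:=(\mu^*)^{-2}1_{\mu^*\ge M}\le1$. The probability in \eqref{eq:second} is at most $\bE(W(N-\mu)^2)$. Since $g_1$ and $\tg_1$ take values in $[0,1]$, we have
\[(N-\mu)^2\le N+\mu+\sum_{\substack{d_1,d_2\in\Dd(n)\\d_1\ne d_2}}\big(g_1(d_1)-\tg_1(d_1)\big)\big(g_1(d_2)-\tg_1(d_2)\big).\]
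By Proposition \ref{prop:transfer} with $J=2$ and \eqref{eq:mass}, the double sum contributes $O(L^{-c})$, because the four main terms cancel. The case $J=1$ gives $\bE(WN)=\bE(W\mu)+O(L^{-c})$. As $W\mu\le2/M$, we obtain \eqref{eq:second}.

Now fix $M$ and $J\ge0$. By Proposition \ref{prop:transfer},
\[\bE\left(1_{\mu^*<M}\binom NJ\right)=\frac1{J!}\tE_k\Bigg(1_{\mu^*<M}\sum_{\substack{d_1,\dots,d_J\in\Dd(n)\\\text{distinct}}}\prod_{i=1}^J\tg_1(d_i)\Bigg)+o(1)=\tE_k\left(1_{\mu^*<M}\frac{\mu^J}{J!}\right)+o(1).\]
In the last step we used that $\mu\le2M$ and that $\tg_1(d)=o(1)$ uniformly. Bonferroni's inequalities then yield
\[\bP(N=0,\ \mu^*<M)=\tE_k(1_{\mu^*<M}\,e^{-\mu})+o(1).\]
Letting $M\to\infty$ and using \eqref{eq:second} completes the proof.
\end{proof}

For a finite nonempty set $S\subset\N$, let $\Dd_S(n)$ be the set of divisors $d$ of $n$ with $P^+(d)>Y$ which contain the full power of $P_i(n)$ in $n$ for at least one $i\in S$. This is an invariant family.

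\begin{lem}\label{lem:limit}
Suppose that $k-K\to t$, and let $\bP$ be either $\bP_k$ or $\tP_k$.
\begin{enumerate}
\item For the family $\Dd_S$, the probability $\bP(N=0)$ tends to the probability that $\Pi_t$ covers no element of $S$.
\item Let $\alpha\in(0,1)$ and $y=x^{\alpha+o(1)}$. Then the $\bP$-probability that $n$ has a divisor $q-a>y$ tends to $G_\alpha(t)$.
\end{enumerate}
\end{lem}
\begin{proof}
In (2), we may assume by \eqref{eq:regular} that every divisor $d>y$ has $P^+(d)>Y$. The family of these divisors lies between two invariant families, obtained by requiring $d>y$ for all, or for some, of the pairs equivalent to $(n,d)$. These families differ only at divisors with $\log d=\log y+O(L^{1/5})$.

By Lemma \ref{lem:Poisson}, it suffices to show that, for each of the three families in question, $\mu$ converges in distribution under $\tP_k$ to $2^tB_a\mm(U)$. Here $U=\{\epsilon\colon\epsilon_i=1\text{ for some }i\in S\}$ in (1), and $U=\{\epsilon\colon\theta(\epsilon)>\alpha\}$ in (2).

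By Lemma \ref{lem:anatomy} and Skorokhod's representation theorem, we may suppose that $B(n)\to B_a$ and $L^{-1}\log P_i(n)\to\theta_i$ almost surely. If $B(n)=0$, then $\mu(n)=0$. Otherwise, choose $d\mid n$ at random with probability proportional to $\Sg_1(d)$. Then $\mu(n)$ is $2^{k-K}B(n)$ times the mean of
\begin{equation}\label{eq:integrand}
1_{d\in\Dd(n)}\frac{L}{\log(d+a)}.
\end{equation}
Fix $I$. Since $\sum_i\theta_i=1$, the primes $P_i(n)$ with $i\le I$ eventually exceed $Y$ and divide $n$ exactly once. The variables $1_{P_i(n)\mid d}$, $i\le I$, are then independent fair coins, and
\[\Big|\frac{\log d}L-\sum_{i\le I}1_{P_i(n)\mid d}\,\theta_i\Big|\le\sum_{i>I}\theta_i+o(1).\]
Hence $((1_{P_i(n)\mid d})_i,L^{-1}\log d)$ converges in distribution to $(\epsilon,\theta(\epsilon))$. The quantity \eqref{eq:integrand} stays bounded. The law of $\theta(\epsilon)$ has no atoms, because infinitely many $\theta_i$ are nonzero. So the mean of \eqref{eq:integrand} tends to $\mm(U)$, as required.
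\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:divisor}]
The value $G_\alpha(t)$ is the mean of $1-\exp(-2^tB_a\mm\{\theta(\epsilon)>\alpha\})$. This is continuous in $t$, and it is positive because $a(u+v)$ is even and $\alpha<1$. Let $y=x^{\alpha+o(1)}$. By \eqref{eq:regular} and Lemmas \ref{lem:sum} and \ref{lem:limit}, the number of $n\in(u\PP+v)\cap(x,2x]$ with a divisor $q-a>y$ is $(\Phi[G_\alpha](K)+o(1))H$.

Apply this with $y=x^\alpha$ and with $x$ replaced by $(ux+v)/2^j$, for $2\le2^j\le L^2$. In this range $K$ changes by $o(1)$, and the remaining integers number $O(x/L^2)$. Summing over $j$ proves the theorem.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:sharp}]
The upper bound is \eqref{eq:FanP}. For the lower bound, Theorem \ref{thm:divisor} and monotonicity in $y$ allow us to assume that $y$ is large and $y\le x^\delta$, with $\delta>0$ small and fixed.

Let $\mathcal M$ be the set of $m\in(y^2,y^3]$ having a divisor $q-a>y$. We count the primes $p\le x$ for which the $y^3$-smooth part of $up+v$ lies in $\mathcal M$. For each $m\in\mathcal M$, sift the integers $(up+v)/m$ by the primes up to $y^3$, using the fundamental lemma with level $x^{1/4}$. A modulus $d$ arises from at most $\tau(d)$ values of $m$. The Bombieri--Vinogradov theorem with a divisor weight therefore gives
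\[P_{a,u,v}(x,y)\ge\frac{\pi(x)}2\sum_{m\in\mathcal M}\prod_{r\le y^3}\rho_r(\ord_rm)-O\left(\frac x{(\log x)^3}\right).\]
Consider a block $X<m\le2X$ inside $(y^2,y^3]$, and form $\Sg_0$ with $X$ in place of $x$. By \eqref{eq:sigma}, the product above is $\gg\Sg_0(m)/(X\log y)$. Now apply \eqref{eq:mass} and Lemma \ref{lem:limit}(2) at the scale $X$, with the measure $\tP_k$, the exponent $1/2$ and $k=\lceil z\log\log X\rceil$. We find that
\[\sum_{m\in\mathcal M\cap(X,2X]}\Sg_0(m)\gg\frac X{(\log y)^{\eta_0}\sqrt{\log\log y}}.\]
There are $\gg\log y$ disjoint blocks, and the corollary follows.
\end{proof}

\section{Covering the prime factors: Proofs of Theorems \ref{thm:main} and \ref{thm:threshold}}\label{S:lambda}
In this section $a=1$ and $u\equiv v\pmod2$. Then $\tP_k$ is supported on even integers, and $\Sg_1(d)\gg1$ for even $d$. For $i\le\omega(n)$, let $N_i,\mu_i,\mu_i^*$ be the functions attached to the family $\Dd_{\{i\}}$.

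If $N_i(n)>0$ for every $i$, then $n$ is the least common multiple of its divisors of the form $q-1$, and so $n\in\lambda(\N)$. Conversely, suppose that $n=\lambda(m)$ and that $r>Y$ divides $n$. Then $r\mid\lambda(q^j)$ for some $q^j\parallel m$. Hence either $r\mid q-1$ with $(q-1)\mid n$, or $r(r-1)\mid n$. For $n$ satisfying \eqref{eq:regular}, we thus have
\begin{equation}\label{eq:criterion}
N_i>0\text{ for all }i\quad\Longrightarrow\quad n\in\lambda(\N)\quad\Longrightarrow\quad N_i>0\text{ whenever }P_i(n)>Y.
\end{equation}

Lemma \ref{lem:limit} deals with any fixed number of indices $i$. For the others, we find a scale below which $n$ has unusually many prime factors. The divisors of $n$ at that scale supply enough shifted primes.

\begin{lem}\label{lem:small}
Fix $t_0>0$, and suppose that $|k-K|\le t_0$. For every fixed $I\in\N$, we have
\[\limsup_{x\to\infty}\bP_k(N_i=0\text{ for some }I\le i\le k)\ll_{t_0}I^{-1/20}.\]
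\end{lem}
\begin{proof}
We may assume that $I$ is large. It suffices to show that
\begin{equation}\label{eq:goal}
\tP_k(\mu_i^*<i^2\text{ for some }i\le k\text{ with }M\le i<2M)\ll M^{-1/20}
\end{equation}
uniformly for $I\le M\le k$. Indeed, summing over $M=I,2I,4I,\dots$ then bounds by $O(I^{-1/20})$ the $\tP_k$-probability that $\mu_i^*<i^2$ for some $i\ge I$. This event is invariant, so by Proposition \ref{prop:transfer} its $\bP_k$-probability differs by $o(1)$. By \eqref{eq:second}, the remaining probability is
\[\ll\sum_{I\le i\le k}(i^{-2}+L^{-c})\ll I^{-1}+o(1).\]

To prove \eqref{eq:goal}, put $h:=\lfloor M^{1/3}\rfloor\ll\ell^{1/3}$. With $x_j$ as in \eqref{eq:xj}, let $n_j$ be the $x_j$-smooth part of $n$, and let $Z_j(n):=\#\{r\mid n\colon r>x_j\}$. We claim that each of the following statements fails with $\tP_k$-probability $O(h^{-3/20})$:
\begin{enumerate}
\item[(a)] $n$ has a prime factor in $(Y,x_h]$;
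\item[(b)] $\log n_j\le h^2\log x_j$ for all $1\le j\le h$;
\item[(c)] $Z_j(n)\le zj-h^{1/10}$ for some $1\le j\le h$.
\end{enumerate}

The primes in $(Y,x_h]$ have reciprocal sum $\sqrt\ell-h+O(1)$. Apply \eqref{eq:HR} to $n/\varphi(n)$, restricted to the integers free of these primes. This shows that (a) fails with probability $O(e^{-\sqrt\ell})$.

By \eqref{eq:HR} again, $\tP_k(r^b\parallel n)\ll r^{-b}$ for $r^b\le\sqrt x$. The probability that $r^b\mid n$ for some $r^b>\sqrt x$ with $r\le x_1$ is $O(x^{-1/5})$. Outside this event, $\log n_j$ has mean $O(\log x_j)$. By Markov's inequality and a union bound, (b) fails with probability $O(1/h)$.

If (c) fails, then every $m$ obtained from $n$ by removing one prime power satisfies
\begin{equation}\label{eq:barrier}
zj-Z_j(m)<h^{1/10}+1\qquad(1\le j\le h).
\end{equation}
By the first step of \eqref{eq:HR}, the probability that (c) fails is therefore
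\[\ll L^{\eta_0-1}\sqrt\ell\sum_m\frac1{\varphi(m)},\]
where the sum is over $m\le2x$ which satisfy $\omega(m)=k-1$ and \eqref{eq:barrier}. Write $m=m'm''$, where $m'$ is the $x_h$-smooth part of $m$. The condition \eqref{eq:barrier} involves only $m''$. Given $m''$, put $k':=k-1-\omega(m'')$. The sum over $m'$ is at most
\[\frac{(\ell-h+O(1))^{k'}}{k'!}\ll z^{-k'}\frac{e^{z(\ell-h)}}{\sqrt\ell}\ll\frac{L^{1-\eta_0}}{\sqrt\ell}\,e^{-zh}z^{\omega(m'')}.\]
Here we used \eqref{eq:K} and the fact that a Poisson variable with mean $\asymp\ell$ takes each value with probability $O(\ell^{-1/2})$.

The weights $z^{\omega(m'')}/\varphi(m'')$, on the integers composed of primes in $(x_h,2x]$, have total mass $\asymp e^{zh}$. After normalization, these primes divide $m''$ independently, with probabilities $z/r+O(r^{-2})$. As $x_h>Y$, Mertens' theorem and Le Cam's inequality show that the increments $Z_j-Z_{j-1}$, $1\le j\le h$, are within total variation distance $O(L^{-1/2})$ of independent Poisson variables with mean $z$.

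It remains to bound the probability of \eqref{eq:barrier} for the centered random walk $S_j=zj-Z_j$ with these Poisson increments. Stop the walk when it first reaches $h^{1/10}+1$. Its steps are at most $z<2$, so after stopping, $h^{1/10}+3-S_j$ is a nonnegative martingale. By Markov's inequality, the probability that \eqref{eq:barrier} holds and $S_h<-h^{1/4}$ is $O(h^{1/10-1/4})$. The probability that $-h^{1/4}\le S_h<h^{1/10}+1$ is $O(h^{1/4-1/2})$, since $Z_h$ is Poisson with mean $zh$. This proves the claim.

Now suppose that $n$ is even and satisfies (a)--(c), and take $j$ as in (c). If $M\le i\le k$, then $Z_j(n)\le zh<i$, and so $P_i(n)\le x_j$. Consider the divisors $d$ of $n_j$ with $\gcd(d,n_j/d)=1$ which are divisible by $2$, by $P_i(n)$, and by a fixed prime from (a). They all lie in $\Dd_{\{i\}}(n)$, and their number is at least
\[2^{k-Z_j(n)-3}\gg Le^{-j}2^{h^{1/10}}.\]
By (b), each of them has $\tg_1(d)\gg1/(h^2Le^{-j})$. Hence $\mu_i^*(n)\gg2^{h^{1/10}}/h^2$, which exceeds $4M^2$ when $I$ is large. This establishes \eqref{eq:goal}.
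\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:threshold}]
Suppose that $k-K\to t$. For every finite $S\subset\N$, Lemma \ref{lem:limit}(1) and inclusion--exclusion give
\begin{equation}\label{eq:finite}
\bP_k(N_i>0\text{ for all }i\in S)\longrightarrow\text{Prob}(\Pi_t\text{ covers every }i\in S).
\end{equation}
Take $S=\{I,\dots,I'\}$, apply Lemma \ref{lem:small}, and let $I'\to\infty$. We find that
\begin{equation}\label{eq:modeltail}
\text{Prob}(\Pi_t\text{ fails to cover some }i\ge I)\ll_{t_0}I^{-1/20}
\end{equation}
for $|t|\le t_0$. The processes $\Pi_t$ can be coupled so as to increase with $t$. Hence \eqref{eq:modeltail} holds uniformly for all $t\ge-t_0$, and $G$ is nondecreasing.

Let $G^{(I)}(t)$ be the probability that $\Pi_t$ covers $1,\dots,I$. By inclusion--exclusion and dominated convergence, $G^{(I)}$ is continuous. It tends to $1$ as $t\to\infty$, because $B_1>0$ almost surely. By \eqref{eq:modeltail}, $G^{(I)}\to G$ uniformly on every half-line $[-t_0,\infty)$. Thus $G$ is continuous and $G(+\infty)=1$.

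For fixed $I$ we have $\bP_k(P_I(n)\le Y)\to0$, by Lemma \ref{lem:anatomy} and Proposition \ref{prop:transfer}. Combining this with \eqref{eq:criterion}, \eqref{eq:finite} and Lemma \ref{lem:small}, we obtain
\[\bP_k(n\in\lambda(\N))=G^{(I)}(t)+O(I^{-1/20})+o(1).\]
Letting $I\to\infty$ shows that $\bP_k(n\in\lambda(\N))\to G(t)$.

By \eqref{eq:regular} and the case $i=1$ of \eqref{eq:criterion}, the sets $\Ee_x=(u\PP+v)\cap\lambda(\N)\cap(x,2x]$ now satisfy the hypotheses of Lemma \ref{lem:sum}, with $\delta=1$ and $F=G$. It follows that $G(-\infty)=0$, that $\Phi[G]$ is continuous, and that
\[\#\Ee_x=(\Phi[G](K)+o(1))H.\]
The function $\Phi[G]$ has period $1$ by definition, and it is positive since $G(+\infty)=1$. Finally, replace $x$ by $x/2^j$ and sum over $2\le2^j\le L^2$, as in the proof of Theorem \ref{thm:divisor}. This proves both theorems, with $\Phi_{u,v}=\Phi[G]$.
\end{proof}

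\begin{rmk}
The periodic factor arises because $\omega(n)$ is an integer, while the transition in Theorem \ref{thm:threshold} has bounded width. An oscillating factor also occurs in the asymptotic formula for the multiplication table announced by Green and Sawhney. We have not proved that $\Phi_{u,v}$ is nonconstant, and our argument gives no rate of convergence in Theorem \ref{thm:main}.
\end{rmk}

\begin{thebibliography}{99}
\bibitem{AKM14} R. Arratia, F. Kochman and V. S. Miller, \emph{Extensions of Billingsley's theorem via multi-intensities}, arXiv preprint, 2014.
\bibitem{Dav00} H. Davenport, \emph{Multiplicative Number Theory}, 3rd ed., Graduate Texts in Mathematics 74, Springer, New York, 2000.
\bibitem{DG93} P. Donnelly and G. Grimmett, \emph{On the asymptotic distribution of large prime factors}, J. London Math. Soc. (2) \textbf{47} (1993), 395--404.
\bibitem{EPS91} P. Erd\H{o}s, C. Pomerance and E. Schmutz, \emph{Carmichael's lambda function}, Acta Arith. \textbf{58} (1991), 363--385.
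\bibitem{EW80} P. Erd\H{o}s and S. S. Wagstaff, Jr., \emph{The fractional parts of the Bernoulli numbers}, Illinois J. Math. \textbf{24} (1980), 104--112.
\bibitem{Fan25} K. (S.) Fan, \emph{The Hardy--Ramanujan inequality for sifted sets and its applications}, arXiv preprint, August 2025.
\bibitem{Ford17} K. Ford, \emph{Integers divisible by a large shifted prime}, Acta Arith. \textbf{178} (2017), 163--180.
\bibitem{FLP14} K. Ford, F. Luca and C. Pomerance, \emph{The image of Carmichael's $\lambda$-function}, Algebra Number Theory \textbf{8} (2014), 2009--2026.
\bibitem{HT88} R. R. Hall and G. Tenenbaum, \emph{Divisors}, Cambridge Tracts in Mathematics 90, Cambridge University Press, 1988.
\bibitem{Hug26} S. D. Hughes, \emph{Two-point Chowla and multiplicative functions at shifted primes}, preprint, arXiv:2612.15815, 2026.
\bibitem{LPP15} F. Luca, A. Pizarro-Madariaga and C. Pomerance, \emph{On the counting function of irregular primes}, Indag. Math. \textbf{26} (2015), 147--161.
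\bibitem{LP14} F. Luca and C. Pomerance, \emph{On the range of Carmichael's universal-exponent function}, Acta Arith. \textbf{162} (2014), 289--308.
\bibitem{MPP17} N. McNew, P. Pollack and C. Pomerance, \emph{Numbers divisible by a large shifted prime and large torsion subgroups of CM elliptic curves}, Int. Math. Res. Not. IMRN (2017), 5525--5553.
\bibitem{OAI26} OpenAI, \emph{The Poisson--Dirichlet law for prime predecessors}, preprint, September 2026, \texttt{github.com/openai/math}.
\bibitem{Poll20} P. Pollack, \emph{A generalization of the Hardy--Ramanujan inequality and applications}, J. Number Theory \textbf{210} (2020), 171--182.
\bibitem{Ten15} G. Tenenbaum, \emph{Introduction to Analytic and Probabilistic Number Theory}, 3rd ed., Graduate Studies in Mathematics 163, American Mathematical Society, 2015.
\end{thebibliography}

\end{document}
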